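# The resolution limit of convex super-resolution: a counterexample to the $1/f_c$ conjecture, and universality on manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Total variation minimization was conjectured to recover every measure on the circle from its Fourier coefficients up to frequency $f_c$ once its atoms are separated by slightly more than $1/f_c$. We disprove this with an explicit family of measures with amplitudes $\pm1$. We then prove that a sharp threshold nevertheless exists, on every closed Riemannian manifold, and that it depends only on the dimension $d$. Recovery is stable at every separation above the threshold, and the threshold has exact order $d$. On spheres we also give an explicit separation condition under which complex measures are recovered by the lowest-order semidefinite relaxation.

## 1. Introduction

Let $M$ be a closed connected smooth Riemannian manifold of dimension $d$, with Laplace–Beltrami operator $\mathcal L\ge0$. Fix a field $\mathbb K\in\{\mathbb R,\mathbb C\}$. Functions and measures are $\mathbb K$-valued, and a *sign* is an element of $\mathbb K$ of modulus one. Let $V_N$ be the span of the eigenfunctions with eigenvalue at most $N^2$.

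To recover a finitely supported measure $\mu=\sum_jc_j\delta_{x_j}$ from its moments against $V_N$, one solves

$$\text{minimize }\|\mu'\|\quad\text{subject to}\quad\int f\,d\mu'=\int f\,d\mu\quad(f\in V_N),\tag{TV}$$

where $\|\cdot\|$ is the total variation norm. A set is *$\Delta$-separated* if its points are at mutual distance at least $\Delta$. The *resolution limit* $\Delta_M(N)$ is the infimum of those $\Delta$ for which every measure with $\Delta$-separated support is the unique solution of (TV).

### Previous results

**The circle.** We write $\mathbb T=\mathbb R/2\pi\mathbb Z$, so the customary length $1/f_c$ becomes $2\pi/N$. Candès and Fernandez-Granda [CF1] proved that $\Delta_{\mathbb T}(N)\le2\cdot 2\pi/N$ for large $N$. The best bounds known to us are

$$1-o(1)\le\frac{N\Delta_{\mathbb T}(N)}{2\pi}\le1.26\qquad(N\ge10^3).$$

The upper bound is due to Fernandez-Granda [F], and the lower bound to Ferreira Da Costa and Dai [FD].

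Experiments in [CF1, §5] and [F, §2.3] indicated a phase transition at the constant $1$. This is stated as a conjecture in [FD], where its necessity half is proved. The constant $1$ is also the limit for noise-stable recovery by any method, and the matrix pencil method attains it (Moitra [Mo]). So the conjecture says that convex programming loses no resolution.

**Other spaces.** Bendory, Dekel and Feuer [BDF1, BDF2] proved $\Delta_{S^2}(N)\le\nu/N$ for real amplitudes and an unspecified constant $\nu$, which they estimated numerically as $2\pi$. Filbir, Schröder and Veselovska [FSV] made the analysis on $S^2$ explicit. Kunis, Möller and von der Ohe [KMO] constructed certificates for nonnegative measures on $S^d$. Poon, Keriven and Peyré [PKP] gave sufficient conditions for general kernels.

The paper [BDF2] closes by asking about higher dimensions, complex amplitudes and more complicated geometries. It also replaces (TV) by a semidefinite program. As noted in [DGHL], that program is only a relaxation, because the Fejér–Riesz theorem fails in several variables. The hierarchy of relaxations in [DGHL] certifies exactness after the fact, by a rank test.

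### New results

**Theorem 1 (the conjecture is false).** *Let $\theta=\frac18\arccos\frac13$, so that $41\theta/2\pi=1.00405\ldots$. For every integer $N\ge1$, put $\ell=\lfloor N/41\rfloor+1$. There is a measure on $\mathbb T$ with $40\ell$ atoms, amplitudes $\pm1$ and separation*

$$\frac\theta\ell>1.004\cdot\frac{2\pi}{N+41}$$

*which is not a minimizer of* (TV). *Hence $\liminf_N N\Delta_{\mathbb T}(N)/2\pi>1.004$.*

Thus there is a range of separations in which the matrix pencil method is stable, while (TV) fails even without noise. For $N=286$ the example already has separation greater than $2\pi/N$.

To describe the true threshold, let $\mathcal B_\sigma$ be the space of bounded continuous functions on $\mathbb R^d$ with spectrum in $\{|\xi|\le\sigma\}$. Our convention is that $e^{i\xi\cdot x}$ has frequency $\xi$. Call $\delta$ *admissible* if every assignment of signs on every finite $\delta$-separated subset of $\mathbb R^d$ is interpolated by some $q\in\mathcal B_1$ with $\|q\|_\infty\le1$. Define

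$$\nu_d=\nu_d(\mathbb K)=\inf\{\delta:\delta\text{ is admissible}\}.$$

We measure noise by

$$\|\eta\|_N=\sup\Big\{\Big|\int f\,d\eta\Big|:f\in V_N,\ \|f\|_\infty\le1\Big\}.$$

This is at most $\operatorname{vol}(M)^{1/2}$ times the $\ell^2$ norm of the moments of $\eta$ in an orthonormal basis of $V_N$.

**Theorem 2 (a sharp and universal threshold).** *For every $M$ of dimension $d$,*

$$\lim_{N\to\infty}N\Delta_M(N)=\nu_d .$$

*More precisely:*

**(a)** *Let $\delta>\nu_d$. There are $C$ and $N_0$, depending only on $M$ and $\delta$, with the following property. Suppose that $N\ge N_0$ and that $\mu=\sum c_j\delta_{x_j}$ has $\delta/N$-separated support $X$. If $\|\hat\mu\|\le\|\mu\|$ and $\|\hat\mu-\mu\|_N\le\varepsilon$, then*

$$\int\min\{1,N^2\operatorname{dist}(x,X)^2\}\,d|\hat\mu|(x)+\sum_j|\hat\mu(B_j)-c_j|\le C\varepsilon,$$

*where $B_j$ is the open ball of radius $\delta/2N$ about $x_j$. In particular, $\mu$ is the unique solution of* (TV).

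**(b)** *Let $\delta<\nu_d$. There is a finite signed set $Y\subset\mathbb R^d$, independent of $M$, such that the following holds for all large $N$, all $p\in M$ and all orthonormal frames at $p$. The set $\exp_p(Y/N)$ is $\delta/N$-separated, and no finitely supported measure whose atoms include these points, with these signs, is a minimizer of* (TV).

On spheres we have a non-asymptotic result. Let $\Pi_k$ be the space of real polynomials of degree at most $k$ on $S^d\subset\mathbb R^{d+1}$. It is spanned by the spherical harmonics of degree at most $k$. Given a basis $(e_a)$ of $\Pi_k$ and a linear functional $\Lambda$ on $\Pi_{2k}$, put $H(\Lambda)=(\Lambda(e_ae_b))_{a,b}$. We regard measures as functionals. Let $z_d$ be the first positive zero of the Bessel function $J_{d/2-1}$.

**Theorem 3 (all spheres, with an exact semidefinite program).** *Let $d,n\ge2$. Let $\mu$ be a real or complex measure on $S^d$ whose support is $8\sqrt2\,z_d/n$-separated. Then $\mu$ is the unique measure of least total variation with its moments of degree at most $n$. Moreover, for $k=\lfloor n/2\rfloor$, the program*

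$$\text{minimize }\Lambda(1)\quad\text{subject to}\quad\begin{pmatrix}H(\Lambda)&H(\mu)\\H(\mu)^*&H(\Lambda)\end{pmatrix}\succeq0\tag{SDP}$$

*over real functionals on $\Pi_{2k}$ has the unique solution $\Lambda=|\mu|$. The support of $\mu$ is the common zero set of the polynomials in the kernel of $H(|\mu|)$.*

The matrix $H(\mu)$ is determined by the data. On $S^2$, separation $27.21/n$ suffices.

**Theorem 4 (size of the threshold).** *For both fields,*

$$1.004<\frac{\nu_1}{2\pi}\le1.26,\qquad\frac{4\pi}{\sqrt3}\le\nu_2<27.21,\qquad\Big(\frac1e-o(1)\Big)d\le\nu_d\le\big(4\sqrt2+o(1)\big)d .$$

The bound $1.26$ comes from [F]. Since $\nu_2>2\pi$, the numerical value $2\pi$ of [BDF2] is not a valid worst-case constant on $S^2$. We do not determine the exact value of any $\nu_d$, and we do not claim that $1.004$ is optimal.

## 2. Preliminaries

**Certificates.** Let $\mu=\sum c_j\delta_{x_j}$ with all $c_j\neq0$. A *certificate* is a function $q$ with $\|q\|_\infty\le1$ and $q(x_j)=c_j/|c_j|$. We use the standard fact that

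$$\text{if $\mu$ minimizes (TV), then it has a certificate in $V_N$.}\tag{1}$$

Indeed, by Hahn–Banach the minimum in (TV) equals $\|\mu\|_N$. Since $V_N$ is finite-dimensional, some $f\in V_N$ with $\|f\|_\infty\le1$ has $\int f\,d\mu=\|\mu\|_N=\sum|c_j|$. Take $q=\bar f$.

**Band-limited functions.** Bernstein's inequality gives $\|\partial^\alpha f\|_\infty\le\sigma^{|\alpha|}\|f\|_\infty$ for $f\in\mathcal B_\sigma$. So the unit ball of $\mathcal B_\sigma$ is compact for locally uniform convergence of all derivatives. By scaling and compactness:

$$\text{if $\sigma\delta>\nu_d$, every signed $\delta$-separated set, finite or not, has a certificate in $\mathcal B_\sigma$.}\tag{2}$$

**Averaging.** Let $q\in\mathcal B_\sigma$, and let $\Gamma$ be a lattice with dual lattice $\Gamma^*$. Average the translates of $q$ over growing boxes in $\Gamma$, and pass to a convergent subsequence. The limit is $\Gamma$-periodic, so it is a trigonometric polynomial with frequencies in $2\pi\Gamma^*\cap\{|\xi|\le\sigma\}$. It inherits from $q$ all $\Gamma$-periodic interpolation conditions and all $\Gamma$-periodic upper bounds on the modulus.

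**Variance identity.** If $p_i\ge0$, $\sum p_i=1$ and the numbers $w_i\in\mathbb C$ are bounded, then

$$\Big|\sum_ip_iw_i\Big|^2=\sum_ip_i|w_i|^2-\sum_{i<l}p_ip_l|w_i-w_l|^2.\tag{3}$$

## 3. The counterexample

Put $t_j=(j-\frac12)\theta$ for $1\le j\le5$, and

$$X=\{\pm t_j+i\pi/2:\ 1\le j\le5,\ i=0,1,2,3\}\subset\mathbb T .$$

This set consists of four blocks of ten points with spacing $\theta=0.153869\ldots$. The gap between consecutive blocks is $\pi/2-9\theta=0.1859\ldots$, so $X$ is $\theta$-separated. Represent its points in $(-\pi,\pi)$ and give them the signs

$$s(x)=\operatorname{sgn}\sin(4|x|).$$

Around the circle these read: ten $+$, five $-$, five $+$, ten $-$, five $+$, five $-$.

**Proposition 5.** *No trigonometric polynomial $q$ of degree at most $40$ satisfies $\|q\|_\infty\le1$ and $q=s$ on $X$.*

*Proof.* Let

$$\omega(t)=\prod_{j=1}^5\sin\big(2(t-t_j)\big)\sin\big(2(t+t_j)\big).$$

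This trigonometric polynomial is even, has period $\pi/2$, and has degree $20$. Its zeros are simple and form the set $X$. For $x\in X$ put $\beta(x)=\omega''(x)/\omega'(x)$.

*Step 1: a residue identity.* Let $f$ be a trigonometric polynomial of degree at most $40$. Since $\omega(t)^2\sin t$ has degree $41$, the function $f(t)/(\omega(t)^2\sin t)$ tends to $0$ uniformly as $\operatorname{Im}t\to\pm\infty$. Hence its residues in a period strip sum to zero.

Its poles lie at $0$, at $\pi$ and on $X$. If $g$ is holomorphic near $x\in X$, the residue of $g/\omega^2$ at $x$ is $(g'(x)-\beta(x)g(x))/\omega'(x)^2$. Therefore

$$\frac{f(0)-f(\pi)}{\omega(0)^2}=\sum_{x\in X}\frac{(\beta(x)+\cot x)f(x)-f'(x)}{\omega'(x)^2\sin x}.\tag{4}$$

*Step 2: a necessary inequality.* Suppose that $q$ exists. Taking real parts, we may assume that it is real. Each point of $X$ is an extremum of $q$, so $q'=0$ on $X$. Apply (4) to $f=q-\cos t$. Its left side is at most $0$, because $q(0)-q(\pi)\le2$. Thus

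$$E:=\sum_{x\in X}\frac1{\omega'(x)^2}\left[(\beta(x)+\cot x)\,\frac{s(x)-\cos x}{\sin x}-1\right]\le0.\tag{5}$$

*Step 3: evaluation of $E$.* The function $\beta$ is odd and has period $\pi/2$. Also $s(-x)=s(x)$ and $s(\pi-x)=-s(x)$. So the summand in (5) is invariant under $x\mapsto-x$ and $x\mapsto\pi-x$. The points of $X$ in $(0,\pi/2)$ are the $t_j$, with sign $+$, and the $\pi/2-t_j$, with sign $-$. Hence

$$\tfrac14\,\omega'(t_1)^2E=\sum_{j=1}^5W_j(U_j+U_j'-2),\tag{6}$$

where $W_j=\omega'(t_1)^2/\omega'(t_j)^2$, $\beta_j=\beta(t_j)$, and

$$U_j=(\beta_j+\cot t_j)\tan\frac{t_j}2,\qquad U'_j=(\beta_j-\tan t_j)\frac{1+\sin t_j}{\cos t_j}.$$

The differences between $t_j$ and the other points of its block are $i\theta$ for $1\le i\le4+j$, and $-i\theta$ for $1\le i\le5-j$. The product formula for $\omega$ therefore gives

$$W_1=1,\qquad\frac{W_{j+1}}{W_j}=\frac{\sin^2(2(5-j)\theta)}{\sin^2(2(5+j)\theta)},\qquad\beta_j=4\sum_{i=6-j}^{4+j}\cot(2i\theta).$$

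These formulas give the following values, each with error less than $10^{-3}$.

| $j$ | $W_j$ | $\beta_j$ | $U_j$ | $U_j'$ | $W_j(U_j+U_j'-2)$ |
|---|---|---|---|---|---|
| 1 | 1 | 0.1284 | 0.5042 | 0.0555 | −1.4403 |
| 2 | 0.96 | 0.4113 | 0.5410 | 0.2225 | −1.1871 |
| 3 | 0.8766 | 0.7968 | 0.6362 | 0.5815 | −0.6858 |
| 4 | 0.7397 | 1.5039 | 0.8770 | 1.5974 | 0.3509 |
| 5 | 0.5139 | 3.8349 | 1.8183 | 6.3975 | 3.1940 |

The last column sums to $0.2317$, so the right side of (6) exceeds $0.22$. This contradicts (5). ∎

*Proof of Theorem 1.* Let

$$\mu=\sum_{x\in\mathbb T:\ \ell x\in X}s(\ell x)\,\delta_x .$$

This measure has $40\ell$ atoms and separation $\theta/\ell$, and $41\ell\le N+41$.

If $\mu$ were a minimizer, it would have a certificate of degree at most $N<41\ell$, by (1). Average the certificate over the rotations by multiples of $2\pi/\ell$. The result is a certificate of the form $q(\ell t)$ with $\deg q\le40$. This contradicts Proposition 5. ∎

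## 4. Certificates improve themselves

The definition of $\nu_d$ asks only for $|q|\le1$, a condition that perturbations destroy. The next lemma shows that any extra bandwidth, however small, turns such certificates into uniformly nondegenerate ones. This is what allows us to pass to manifolds with no loss in the constant.

**Lemma 6.** *Let $\sigma\delta>\nu_d$. There are $c,C>0$, depending only on $d,\sigma,\delta$, with the following property. Let $X=\{x_j\}\subset\mathbb R^d$ be any $\delta$-separated set, and put $\rho=\min\{1,\operatorname{dist}(\cdot,X)\}$.*

1. *Given $a_j\in\mathbb K$ and $v_j\in\mathbb K^d$ of norm at most $1$, there is $f\in\mathcal B_\sigma$ with $f(x_j)=a_j$, $\nabla f(x_j)=v_j$ and $\|f\|_\infty\le C$.*
2. *Given signs $u_j$, there is $Q\in\mathcal B_\sigma$ with $Q(x_j)=u_j$ and $|Q|\le1-c\rho^2$.*

*Proof.* If $X$ is empty, take $f=Q=0$. Otherwise choose $\sigma_0<\sigma$ with $\sigma_0\delta>\nu_d$. Choose an even Schwartz function $\varphi\ge0$ in $\mathcal B_{\sigma-\sigma_0}$ with $\varphi(0)=1$, and put $\varphi_j(x)=\varphi(x-x_j)$. By separation, there is a constant $A$ independent of $X$ such that

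$$\sum_j(1+|x-x_j|^2)\,\varphi_j(x)\le A\qquad(x\in\mathbb R^d).$$

The series defining $f$, $g$ and $r$ below converge pointwise, with partial sums bounded in $\mathcal B_\sigma$. So their sums lie in $\mathcal B_\sigma$, and they may be differentiated term by term.

By (2), there is a certificate $q\in\mathcal B_{\sigma_0}$ for the signs $u$. For each $j$ there is also a certificate $q_j\in\mathcal B_{\sigma_0}$ for the signs obtained by replacing $u_j$ with $-u_j$. Put $D_j=(q-q_j)/2$. Both $|q|^2$ and $|q_j|^2$ are maximal at every $x_k$, so

$$|D_j|\le1,\qquad D_j(x_k)=u_j\delta_{jk},\qquad\operatorname{Re}\big(\bar u_k\nabla D_j(x_k)\big)=0.\tag{7}$$

*Part 1.* Take all $u_j=1$. Then $\operatorname{Re}D_j$ has value $\delta_{jk}$ and gradient $0$ at $x_k$. So we may take

$$f=\sum_j\big(a_j+v_j\cdot(x-x_j)\big)\,\varphi_j\operatorname{Re}D_j .$$

*Part 2.* We construct two interpolants of $u$ and mix them. The first is

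$$g=\sum_j\varphi_jD_j .$$

We have $|g|\le A$. By (7) and $\nabla\varphi(0)=0$, we have $g(x_k)=u_k$ and $\nabla|g|^2(x_k)=0$. Bernstein's inequality and Taylor's formula give

$$|g|\le1+C_1\rho^2 .$$

For the second, put $\tau_j=|x-x_j|^2\varphi_j/(2A)$ and $\tau=\sum_j\tau_j\le\frac12$, and let

$$r=(1-\tau)q+\sum_j\tau_jq_j .$$

Then $r(x_k)=u_k$, because $\tau_k(x_k)=0$. Apply (3), keeping only the pairs that involve $q$, and then apply Cauchy–Schwarz:

$$1-|r|^2\ge2\sum_j\tau_j|D_j|^2\ge\frac{\rho^2}A\sum_j\varphi_j|D_j|^2\ge\frac{\rho^2|g|^2}{A^2}.$$

Let $Q=(1-\lambda)r+\lambda g$ with $0<\lambda<1$. Where $|g|\le\frac12$, we have $|Q|\le1-\lambda/2\le1-\lambda\rho^2/2$. Where $|g|>\frac12$, we have

$$|Q|\le1-\Big(\frac{1-\lambda}{8A^2}-\lambda C_1\Big)\rho^2 .$$

A small $\lambda$, depending only on $A$ and $C_1$, completes the proof. ∎

## 5. Proof of Theorem 2

Throughout this section we multiply the metric of $M$ by $N^2$ and call the result $M_N$. Distances, volumes, exponential maps and $C^k$ norms refer to $M_N$. Tangent spaces are identified with $\mathbb R^d$ by arbitrary orthonormal frames.

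### 5.1 Spectral multipliers

Let $h\in C_c^\infty(\mathbb R)$ be real, even and constant near $0$. Put

$$P_N=h(\sqrt{\mathcal L}/N),\qquad\check h(v)=(2\pi)^{-d}\int h(|\xi|)e^{iv\cdot\xi}\,d\xi,$$

where $\mathcal L$ is still the Laplacian of the original metric.

We use the following standard theorem ([Z, Theorem 14.9]; see also [BGT, Proposition 2.1]). The operator $P_N$ is a semiclassical pseudodifferential operator of order $-\infty$, with parameter $1/N$ and principal symbol $h(|\xi|)$. In particular, its kernel $K_N$ on $M_N$ satisfies

$$|\nabla_x^kK_N(x,y)|\le C_{k,m}\big(1+\operatorname{dist}(x,y)\big)^{-m}\qquad\text{for all }k,m.$$

Moreover, $K_N(\exp_pv,\exp_pw)\to\check h(v-w)$ as $N\to\infty$, uniformly for $p\in M$ and bounded $v,w$.

Balls of radius $r$ in $M_N$ have volume $O(r^d)$, uniformly in $N$. We obtain two consequences.

**(P1)** $\|P_Nf\|_{C^k}\le C_k\|f\|_\infty$ for all $N\ge1$.

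**(P2)** Let $N\to\infty$ along a sequence. Suppose that the $f_N$ are uniformly bounded and that $f_N\circ\exp_{p_N}\to f$ locally uniformly. Then $(P_Nf_N)\circ\exp_{p_N}\to\check h*f$ in $C^2_{\rm loc}$.

In (P2), pointwise convergence follows from the two kernel properties. Then (P1) and the Arzelà–Ascoli theorem upgrade it to convergence in $C^2_{\rm loc}$.

### 5.2 Proof of (b)

Choose $\delta'\in(\delta,\nu_d)$. Since $\delta'$ is not admissible, there is a finite signed $\delta'$-separated set $Y$ with no certificate in $\mathcal B_1$. For large $N$, the set $\exp_p(Y)$ is $\delta$-separated in $M_N$, for every $p$ and every frame.

Suppose that, along a sequence $N\to\infty$, the signed sets $\exp_{p_N}(Y)$ have certificates $q_N\in V_N$. If $h=1$ on $[-1,1]$, then $P_Nq_N=q_N$. By (P1), a subsequence of $q_N\circ\exp_{p_N}$ converges locally uniformly to a function $q$. This function is a certificate for $Y$.

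By (P2), $q=\check h*q$ for every such $h$. Hence $q\in\mathcal B_1$, a contradiction. Now (b) follows from (1). This argument does not assume that $\nu_d$ is finite. ∎

### 5.3 Proof of (a)

Choose $\delta'<\delta$ and $\sigma<1$ with $\sigma\delta'>\nu_d$. Take $h$ supported in $(-1,1)$ and equal to $1$ near $[-\sigma,\sigma]$. Then $P_N$ maps into $V_N$, and $\check h*f=f$ for all $f\in\mathcal B_\sigma$.

*Step 1: gluing.* Put $R=\sqrt N$, and let $\{p_\alpha\}$ be a maximal $R$-separated subset of $M_N$. Let $\kappa_\alpha=\exp_{p_\alpha}^{-1}$ be normal coordinates on $B(p_\alpha,9R)$.

In the original metric these balls have radius $9/\sqrt N$. So in these charts the metric of $M_N$ tends to the Euclidean metric, uniformly and with all derivatives. In particular, $\kappa_\alpha$ is $(1+o(1))$-bi-Lipschitz on $B(p_\alpha,3R)$, and the balls $B(p_\alpha,3R)$ have bounded overlap.

The balls $B(p_\alpha,R)$ cover $M_N$. Normalizing bump functions at scale $R$, we get a partition of unity $\chi_\alpha\ge0$ with $\chi_\alpha$ supported in $B(p_\alpha,2R)$. Its derivatives of orders $1$, $2$ and $3$ are $O(1/R)$. Given functions $f_\alpha\in\mathcal B_\sigma$, define their *gluing*

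$$F=\sum_\alpha\chi_\alpha\cdot(f_\alpha\circ\kappa_\alpha).$$

We claim that there are numbers $\eta_N\to0$ such that every gluing satisfies

$$\|F-P_NF\|_{C^2}\le\eta_N\max_\alpha\|f_\alpha\|_\infty.\tag{8}$$

Suppose not. Then along a sequence $N\to\infty$ there are gluings $F_N$ with $\|f_\alpha\|_\infty\le1$, and points $y_N$ at which the $2$-jet of $F_N-P_NF_N$ stays away from $0$.

On $B(y_N,R)$, only the boundedly many indices $\alpha$ with $y_N\in B(p_\alpha,3R)$ contribute. Relabel them and pass to a subsequence. We may then assume that, locally uniformly on $\mathbb R^d$:

- each $\chi_\alpha\circ\exp_{y_N}$ tends to a constant;
- each $\kappa_\alpha\circ\exp_{y_N}-\kappa_\alpha(y_N)$ tends to an orthogonal map, because the Christoffel symbols tend to $0$;
- each $f_\alpha(\kappa_\alpha(y_N)+\cdot)$ tends to an element of $\mathcal B_\sigma$.

The space $\mathcal B_\sigma$ is invariant under orthogonal maps. So $F_N\circ\exp_{y_N}$ tends to some $F_\infty\in\mathcal B_\sigma$. The convergence holds in $C^2_{\rm loc}$, since the $F_N$ are bounded in $C^3$. By (P2), $(P_NF_N)\circ\exp_{y_N}$ tends in $C^2_{\rm loc}$ to $\check h*F_\infty=F_\infty$. This contradiction proves (8).

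Now let $X\subset M_N$ be $\delta$-separated, and put $\rho=\min\{1,\operatorname{dist}(\cdot,X)\}$. From here on, the constants and the meaning of "large $N$" do not depend on $X$. For large $N$, each set

$$X_\alpha=\kappa_\alpha\big(X\cap B(p_\alpha,3R)\big)$$

is $\delta'$-separated, so Lemma 6 applies to it.

*Step 2: prescribing values and gradients.* Let $J$ be a $1$-jet on $X$, that is, a value and a differential at each point. Let $\|J\|$ be its supremum norm. We claim that, for large $N$,

$$\text{some $f\in V_N$ has $1$-jet $J$ on $X$ and satisfies $\|f\|_{C^2}\le C\|J\|$.}\tag{9}$$

Realize $J$ in each chart by Lemma 6(1), and glue. Since $\sum\chi_\alpha=1$ and $\sum d\chi_\alpha=0$, the gluing $F$ has $1$-jet exactly $J$. By (P1), $\|P_NF\|_{C^2}\le C\|J\|$. By (8), for large $N$ the $1$-jet of $P_NF$ differs from $J$ by at most $\frac12\|J\|$. Repeat the construction on the difference and sum the geometric series. This proves (9).

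*Step 3: a nondegenerate certificate.* Let $u_j=c_j/|c_j|$. Apply Lemma 6(2) in each chart and glue. On the support of $\chi_\alpha$ we have $\operatorname{dist}(\kappa_\alpha(x),X_\alpha)\ge\frac12\operatorname{dist}(x,X)$. So the gluing $F$ satisfies

$$F(x_j)=u_j,\qquad|F|\le1-\tfrac c4\rho^2 .$$

By (8) and (9), there is $f\in V_N$ with the same $1$-jet on $X$ as $F-P_NF$, and with $\|f\|_{C^2}\le C\eta_N$. Put $Q=P_NF+f\in V_N$.

The function $Q-F$ has zero $1$-jet on $X$ and has $C^2$ norm $O(\eta_N)$. Taylor's formula along geodesics gives $|Q-F|\le C\eta_N\rho^2$. So for large $N$,

$$Q(x_j)=u_j,\qquad|Q|\le1-\tfrac c8\rho^2 .$$

*Step 4: stability.* This is the usual deduction from a nondegenerate certificate, as in [CF2]. Since $\int\bar Q\,d\mu=\|\mu\|$, we have

$$\|\mu\|-\varepsilon\le\Big|\int\bar Q\,d\hat\mu\Big|\le\|\mu\|-\frac c8\int\rho^2\,d|\hat\mu| .$$

Hence $\int\rho^2\,d|\hat\mu|\le8\varepsilon/c$.

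Next choose signs $a_j$ with $a_j(\hat\mu(B_j)-c_j)=|\hat\mu(B_j)-c_j|$. By (9), there is $f\in V_N$ with $f(x_j)=a_j$, $df(x_j)=0$ and $\|f\|_{C^2}\le C$. The balls $B_j$ are disjoint and have radius $\delta/2$ in $M_N$, so $|f-\sum_ja_j1_{B_j}|\le C\rho^2$. Therefore

$$\sum_j|\hat\mu(B_j)-c_j|\le\Big|\int f\,d(\hat\mu-\mu)\Big|+C\int\rho^2\,d|\hat\mu|\le C'\varepsilon .$$

When $\varepsilon=0$, these two bounds force $\hat\mu=\mu$. This proves (a). Together, (a) and (b) give $N\Delta_M(N)\to\nu_d$. ∎

## 6. Proof of Theorem 3

Let $X=\{x_j\}$ be the support of $\mu$, and write $\mu=\sum c_j\delta_{x_j}$. We may assume $\mu\ne0$. Put $m=\lfloor(n-2)/4\rfloor$. Then $2m+1\le k$, and

$$(m+1)(m+d)\ge\frac{(n-1)(n+3)}{16}>\frac{n^2}{16}.\tag{10}$$

### 6.1 Lagrange polynomials

The next lemma uses a Dirichlet eigenfunction, as in the proof of the multivariate Ingham inequality [KL].

**Lemma 7.** *There are $L_j\in\Pi_m$ with $L_j(x_i)=\delta_{ij}$ such that, for $S=\sum_jL_j^2$, the polynomial $2-S$ is a positive constant plus a sum of squares of elements of $\Pi_m$.*

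*Proof.* If $X$ is a single point, take $L_1=1$. Otherwise $\Delta:=8\sqrt2z_d/n$ is at most $\pi$.

Let $g_x$ be the positive, $L^2$-normalized first Dirichlet eigenfunction of the cap of radius $\Delta/2$ about $x$, extended by zero. Let $\lambda$ be its eigenvalue. Cheng's theorem [Ch] says that, when the Ricci curvature is nonnegative, the first Dirichlet eigenvalue of a geodesic ball is at most that of the Euclidean ball of the same radius. Hence

$$\lambda\le4z_d^2/\Delta^2=n^2/32 .$$

Let $\Phi(x)$ be the coefficient vector of the projection of $g_x$ onto $\Pi_m$, in a real orthonormal basis of spherical harmonics. By the Funk–Hecke formula, each coordinate of $\Phi$ belongs to $\Pi_m$. By rotation invariance, $|\Phi(x)|^2$ is a constant $\kappa\le1$.

The caps about the points $x_j$ have disjoint interiors. So $g=\sum a_jg_{x_j}$ satisfies $\|g\|_2^2=|a|^2$ and $\|\nabla g\|_2^2=\lambda|a|^2$. On the orthogonal complement of $\Pi_m$, the Laplacian is at least $(m+1)(m+d)$. By (10), for $a\neq0$,

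$$\Big|\sum_ja_j\Phi(x_j)\Big|^2\ge\Big(1-\frac\lambda{(m+1)(m+d)}\Big)|a|^2>\frac12|a|^2 .$$

So the matrix with columns $\Phi(x_j)$ has a left inverse $T$ with $\|T\|^2<2$. Define $(L_j(x))_j=T\Phi(x)$. Then $L_j(x_i)=\delta_{ij}$, and

$$2-S=\big(2-\kappa\|T\|^2\big)+\Phi^{\mathsf T}\big(\|T\|^2I-T^{\mathsf T}T\big)\Phi .$$

This has the required form. ∎

### 6.2 A partition of unity by sums of squares

The following quadratic correction is modelled on amplitude amplification [BHMT]. Put

$$F_j^\pm=\tfrac14\,L_j^2\,(2-S)\,|x\pm x_j|^2 .$$

On the sphere, $|x+x_j|^2+|x-x_j|^2=4$. Also $S=1$ on $X$. Therefore

$$1=\sum_jF_j^++\sum_jF_j^-+(1-S)^2,\qquad F_j^+(x_i)=\delta_{ij}.\tag{11}$$

Every term in (11) is a sum of squares of elements of $\Pi_{2m+1}\subset\Pi_k$.

**Recovery by total variation.** If $x\notin X$, then either $S(x)=0$ or some $F_j^-(x)>0$. In both cases $\sum_jF_j^+(x)<1$. Hence

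$$q=\sum_j\frac{c_j}{|c_j|}F_j^+$$

is a certificate of degree at most $n$, with $|q|<1$ off $X$.

If $\mu'$ has the same moments as $\mu$, then $\|\mu\|=\int\bar q\,d\mu'\le\|\mu'\|$. Equality forces $\mu'$ to be supported on $X$. Testing against the $L_j$ then gives $\mu'=\mu$.

**The value of (SDP).** The functional $|\mu|$ is feasible. Indeed, with $e=(e_a)_a$, its constraint matrix is

$$\sum_j\begin{pmatrix}|c_j|&c_j\\\bar c_j&|c_j|\end{pmatrix}\otimes e(x_j)e(x_j)^{\mathsf T}\succeq0 .$$

Every feasible $\Lambda$ satisfies $\Lambda(p^2)\ge|\int p^2\,d\mu|$ for $p\in\Pi_k$. So $\Lambda$ is nonnegative on each term of (11), and $\Lambda(F_j^+)\ge|c_j|$. Hence $\Lambda(1)\ge\|\mu\|$, and $|\mu|$ is optimal.

**Uniqueness.** Let $\Lambda$ be optimal. Then

$$\Lambda(F_j^+)=|c_j|,\qquad\Lambda(F_j^-)=0,\qquad\Lambda\big((1-S)^2\big)=0.\tag{12}$$

Let $\mathcal N=\{p\in\Pi_k:\Lambda(p^2)=0\}$. By Cauchy–Schwarz, $\mathcal N$ is a subspace, and $\Lambda(pp')=0$ for all $p\in\mathcal N$ and $p'\in\Pi_k$. Write $x^{(i)}$ for the coordinate functions. Their squares sum to $1$, so

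$$p\in\mathcal N\cap\Pi_{k-1}\ \Longrightarrow\ x^{(i)}p\in\mathcal N.\tag{13}$$

By (12) and the positive constant in Lemma 7,

$$1-S\in\mathcal N,\qquad\big(x^{(i)}-x_j^{(i)}\big)L_j\in\mathcal N.\tag{14}$$

By (13) and (14), $L_jp\in\mathcal N$ whenever $p\in\Pi_m$ vanishes at $x_j$. This applies to $p=L_l$ for $l\ne j$, and to $p=r:=1-\sum_lL_l$. Hence $\Lambda(L_jL_l)=0$ for $j\neq l$, and

$$\Lambda(r^2)=\Lambda(Sr^2)=\sum_j\Lambda\big((L_jr)^2\big)=0 .$$

So the congruence

$$p\equiv\sum_jp(x_j)L_j\pmod{\mathcal N}$$

holds for $p=1$. By (13) and (14), it passes from $p\in\Pi_{k-1}$ to $x^{(i)}p$. It therefore holds on all of $\Pi_k$. It follows that

$$\Lambda(pp')=\sum_jp(x_j)p'(x_j)\Lambda(L_j^2)\qquad(p,p'\in\Pi_k).$$

Such products span $\Pi_{2k}$, so $\Lambda$ is a linear combination of the $\delta_{x_j}$. By (12), the coefficients are the $|c_j|$.

Finally, the kernel of $H(|\mu|)$ consists of the elements of $\Pi_k$ that vanish on $X$. It contains $r$ and the polynomials $(x^{(i)}-x_j^{(i)})L_j$, which have no common zero outside $X$. ∎

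*Remark.* Applying (3) to the partition (11) shows that $1-|q|^2$ is a sum of squares of elements of $\Pi_n$. On $S^2$ these are trigonometric polynomials of degree at most $n$ in each spherical angle. So, under the hypothesis of Theorem 3, the Gram-matrix relaxation used in [BDF2] also attains the true value $\|\mu\|$.

## 7. Proof of Theorem 4

**Upper bounds.** Theorem 2(b) gives $\nu_d\le\liminf_NN\Delta_M(N)$ for every $M$ of dimension $d$.

For $d=1$ we use [F, Theorem 2.2], which states that separation $1.26\cdot2\pi/N$ guarantees unique recovery of complex measures on $\mathbb T$ when $N\ge10^3$.

For $d\ge2$ take $M=S^d$. Then $V_N$ is spanned by $\Pi_n$, where $n$ is the largest integer with $n(n+d-1)\le N^2$. Since $n/N\to1$, Theorem 3 gives

$$\nu_d\le8\sqrt2\,z_d .$$

It remains to recall that $z_2=2.40482\ldots$ and that $z_d\sim d/2$.

**Lower bounds.** For $d=1$, combine Theorems 1 and 2.

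For general $d$, let $\lambda(\Gamma)$ be the length of a shortest nonzero vector of a lattice $\Gamma\subset\mathbb R^d$. We claim that

$$\nu_d\ge2\pi\,\lambda(\Gamma)\,\lambda(\Gamma^*).\tag{15}$$

If not, choose $\sigma<2\pi\lambda(\Gamma^*)$ with $\sigma\lambda(\Gamma)>\nu_d$. Apply Lemma 6(2) to $X=\Gamma$ with all signs equal to $1$, and average over $\Gamma$. The result equals $1$ on $\Gamma$ and has modulus less than $1$ elsewhere. But its only frequency is $0$, so it is constant. This contradiction proves (15).

The hexagonal lattice has $\lambda(\Gamma)\lambda(\Gamma^*)=2/\sqrt3$, which gives the bound on $\nu_2$. The same lattice underlies the lower bound of Chen and Moitra [CM] for the statistical diffraction limit.

By the Conway–Thompson theorem [MH, Chapter II, §9], there are self-dual lattices with $\lambda(\Gamma)^2\ge(1-o(1))\,d/(2\pi e)$. So (15) gives $\nu_d\ge(1/e-o(1))\,d$. ∎
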